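\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\mz{{\mathbb Z}}
\def\ad{{\rm ad}}
\def\lead{{\rm lead}}
\def\oq{\mathcal{O}_{q}}
\def\oqmkn{\oq(M(k,n))}
\def\oqgkn{\oq(G(k,n))}

\title{A short calculation of the derivations\\ of the quantum grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Launois and Lenagan that the $n$ column derivations yield a basis of the first Hochschild cohomology group of the generic quantum grassmannian $\oqgkn$, for $2\leq k\leq n-2$. The main observation is that, when a grading is induced by a normal element that generates a completely prime ideal, every homogeneous derivation of nonzero degree is inner. Two applications of this fact leave only a calculation with the $2\times 2$ quantum matrix relations. The proof needs no prior knowledge of the derivations of quantum matrices, and it determines the first Hochschild cohomology group in every characteristic.
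\end{abstract}


\section{Introduction}

Let $K$ be a field, fix a nonzero $q\in K$ that is not a root of unity, and suppose that $2\leq k\leq n-2$. The quantum grassmannian $\oqgkn$ is generated by quantum Pl\"ucker coordinates $[I]$, one for each $k$-element subset $I$ of $\{1,\dots,n\}$. It has $n$ evident derivations $D_1,\dots,D_n$: the derivation $D_i$ fixes $[I]$ when $i\in I$ and kills $[I]$ otherwise. Launois and Lenagan \cite{ll-grass} proved that, in characteristic zero, these form a basis for the derivations modulo the inner derivations. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{ll-grass}, which is the only one known to us, adjusts a derivation one standard monomial at a time until it kills the two extreme coordinates $u=[1,\dots,k]$ and $w=[n-k+1,\dots,n]$. This step uses a description of a localised quantum Schubert variety from \cite{lln}. The adjusted derivation is then transferred to quantum matrices, where the classification of derivations of square quantum matrices \cite{ll-matrices} is applied. The non-square case needs a further argument, and the case $2k>n$ is reached by duality. Derivations of a large class of quantum nilpotent algebras have since been computed by Launois, Lopes and Oppong \cite{llo}, by means of quantum clusters. None of these results is used below.

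We do keep two ideas from \cite{ll-aut,ll-grass}: the pair of gradings that record commutation with the extreme coordinates, and dehomogenisation at $u$. However, instead of adjusting a derivation, we split it into homogeneous components for the grading by column content. For a quantum torus, it is a familiar fact that a homogeneous derivation is inner if its degree is that of a non-central monomial, see Osborn and Passman \cite{op}. Lemma~\ref{lemma-inner} adapts this fact to a normal element $y$ that need not be invertible. The additional step is to differentiate the commutation relation between $y$ and $D(y)$ itself, which shows that $y$ divides $D(y)^2$. Taking $y=u$ and $y=w$ disposes of every component that shifts either of the two gradings. The remaining components act linearly on the quantum Pl\"ucker coordinates that differ from $u$ in one index, and they are found directly in Section~\ref{section-neighbours}.

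The outcome is that, over any field, the Euler derivation and $D_1,\dots,D_{n-1}$ give a basis of the first Hochschild cohomology group. When $k$ is nonzero in $K$, the Euler derivation can be exchanged for $D_n$, and so we recover the theorem of \cite{ll-grass}.


\section{Basic definitions}\label{section-definitions}

The assumptions on $K$, $q$, $k$ and $n$ in the first sentence of the introduction remain in force throughout. Derivations are $K$-linear, and $\ad_z$ is the inner derivation $a\mapsto za-az$.

Consider a matrix with entries in a $K$-algebra that has at least two rows and two columns. We call it a {\em $q$-matrix} if each of its $2\times2$ submatrices
$\left(\begin{smallmatrix}a&b\\ b'&a'\end{smallmatrix}\right)$ satisfies
\begin{gather}
ab=qba,\qquad ab'=qb'a,\qquad ba'=qa'b,\qquad b'a'=qa'b',\qquad bb'=b'b,\label{eq-sides}\\
aa'-a'a=(q-q^{-1})bb'.\label{eq-diagonal}
\end{gather}
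The quantum matrix algebra $\oqmkn$ has generators $X_{ij}$, subject only to the condition that $(X_{ij})$ is a $k\times n$ $q$-matrix. It is a domain, and the monomials with factors in the order $X_{11},X_{12},\dots,X_{1n},X_{21},\dots,X_{kn}$ form a basis. For $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$, the {\em quantum Pl\"ucker coordinate} $[I]$ is
\[
[I]:=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}X_{1i_{\sigma(1)}}\cdots X_{ki_{\sigma(k)}}.
\]
These elements generate the {\em quantum grassmannian} $A:=\oqgkn$.

We grade $A$ by {\em degree}, where $[I]$ has degree one, and more finely by {\em content}, where $[I]$ has content $\sum_{i\in I}\epsilon_i\in\mz^n$. Here, $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\mz^n$. In $A$, the word homogeneous will always refer to content. The {\em column derivation} $D_i$ multiplies an element of content $\alpha$ by $\alpha_i$, and the {\em Euler derivation} $E$ multiplies an element of degree $t$ by $t$. Thus,
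\begin{equation}\label{eq-euler}
D_1+\dots+D_n=kE.
\end{equation}

A derivation has {\em weight} $\gamma\in\mz^n$ if it sends elements of content $\alpha$ to elements of content $\alpha+\gamma$, for all $\alpha$. Every derivation $D$ of $A$ is a finite sum of derivations that have a weight. Indeed, for $a$ of content $\alpha$, let $D^{\gamma}(a)$ be the component of $D(a)$ of content $\alpha+\gamma$. Taking components in the Leibniz rule shows that each $D^\gamma$ is a derivation, and all but finitely many of them vanish on the finitely many generators $[I]$.

Set $u:=[1,\dots,k]$ and $w:=[n-k+1,\dots,n]$. For $\alpha\in\mz^n$, set
\[
d(\alpha):=\alpha_{k+1}+\dots+\alpha_n,\qquad e(\alpha):=\alpha_1+\dots+\alpha_{n-k},
\]
and write $d(a):=d(\alpha)$ and $e(a):=e(\alpha)$ when $a\neq0$ has content $\alpha$. The {\em neighbours} of $u$ are the quantum Pl\"ucker coordinates
\[
p_{ij}:=[1,\dots,\widehat{i},\dots,k,j]\qquad (1\leq i\leq k<j\leq n).
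\]
The content of $p_{ij}$ is that of $u$ plus $\epsilon_j-\epsilon_i$. We arrange the neighbours in a matrix $P$, with rows labelled $i=k,\dots,1$ from top to bottom and columns labelled $j=k+1,\dots,n$ from left to right.

We quote three basic facts about $A$. They hold over any field and go back to Kelly, Lenagan and Rigal \cite{klr}.

\begin{itemize}
\item[(F1)] {\em Commutation.} We have $ua=q^{d(a)}au$ and $wa=q^{-e(a)}aw$ for each quantum Pl\"ucker coordinate $a$, and hence for each nonzero homogeneous $a\in A$. See \cite[Lemma 1.5 and its proof]{klr}.

\item[(F2)] {\em Standard monomials.} Write $\{i_1<\dots<i_k\}\leq\{j_1<\dots<j_k\}$ if $i_r\leq j_r$ for all $r$. The products $[I_1]\cdots[I_t]$ with $t\geq0$ and $I_1\leq\dots\leq I_t$, called standard monomials, are a basis of $A$. See \cite[Section 2]{klr}.

\item[(F3)] {\em Dehomogenisation.} The matrix $Pu^{-1}$ is a $q$-matrix, and its entries, together with $u^{\pm1}$, generate $A[u^{-1}]$. See \cite[Section 4]{klr} for the original version at $w$, and \cite{lrussell} or \cite[Section 3]{ll-aut} for the version at $u$.
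\end{itemize}

We use (F3) only through the following lemma.

\begin{lemma}\label{lemma-neighbours}
{\rm (i)} $P$ is a $q$-matrix.\\
{\rm (ii)} A derivation of $A$ that kills $u$ and all of its neighbours is zero.
\end{lemma}

\begin{proof}
(i) For any neighbours $p,p'$ we have $(pu^{-1})(p'u^{-1})=q^{-1}pp'u^{-2}$, by (F1). Hence, the relations \eqref{eq-sides} and \eqref{eq-diagonal} pass from $Pu^{-1}$ to $P$.

(ii) The extension of such a derivation to $A[u^{-1}]$ kills the generators given in (F3).
\end{proof}


\section{Inner derivations arising from normal elements}

The following lemma is the key to the proof.

\begin{lemma}\label{lemma-inner}
Let $R=\bigoplus_{i\in\mz}R_i$ be a graded $K$-algebra that is a domain. Suppose that $0\neq y\in R_0$ satisfies $ya=q^iay$ for all $i$ and all $a\in R_i$, and that $R/Ry$ is a domain. Let $m\neq0$, and let $D$ be a derivation of $R$ with $D(R_i)\subseteq R_{i+m}$ for all $i$. Then $D$ is inner.
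\end{lemma}

\begin{proof}
Set $b:=D(y)\in R_m$. For $a\in R_i$, apply $D$ to $ya=q^iay$ and use $yD(a)=q^{i+m}D(a)y$. This gives
\begin{equation}\label{eq-key}
ba-q^iab=q^i(1-q^m)D(a)y.
\end{equation}
Now take $a=b$, so that $i=m$. As $q^m\neq1$, we find that $b^2=q^mD(b)y$. Since $R/Ry$ is a domain, it follows that $b=zy$ for some $z\in R$. For any $a\in R_i$, the left hand side of \eqref{eq-key} is then $q^i(za-az)y$. Cancelling $q^iy$ gives $D=(1-q^m)^{-1}\ad_z$.
\end{proof}

It is known that $u$ and $w$ generate completely prime ideals; compare \cite{lrigal} and the introduction to \cite{ll-grass}. For completeness, we deduce this from (F2) by the leading term argument that is standard for the classical grassmannian.

\begin{lemma}\label{lemma-prime}
The algebras $A/Au$ and $A/Aw$ are domains.
\end{lemma}

\begin{proof}
Write the basis monomials of $\oqmkn$ as $X^M$, where $M$ is a $k\times n$ matrix of exponents. Order these matrices lexicographically, reading row by row, and let $\lead(f)$ be the largest $M$ that occurs in a nonzero element $f$. The correction term $bb'$ in \eqref{eq-diagonal} has smaller exponent than $aa'$. Hence, $X^MX^N$ is a nonzero multiple of $X^{M+N}$ plus smaller terms, and so $\lead(fg)=\lead(f)+\lead(g)$.

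The leading monomial of $[I]$ is $X_{1i_1}\cdots X_{ki_k}$. Thus, for a standard monomial, row $r$ of $\lead([I_1]\cdots[I_t])$ records the $r$th elements of $I_1,\dots,I_t$, with multiplicity. As these elements form a weakly increasing sequence, distinct standard monomials have distinct leading exponents.

The generator $X_{kk}$ occurs in the leading monomial of $[I]$ precisely when $[I]=u$. Let $f,g$ be nonzero linear combinations of standard monomials that do not involve $u$; by (F2), each nonzero coset of the ideal $Au$ contains such an element. Then $X_{kk}$ is absent from the leading monomials of $f$ and $g$, and so from that of $fg$. However, it is present in the leading monomial of every nonzero element of $Au$. Therefore, $fg\notin Au$. The same argument applies to $w$, with $X_{1,n-k+1}$ in place of $X_{kk}$.
\end{proof}

\begin{corollary}\label{corollary-inner}
A derivation of $A$ of weight $\gamma$ is inner if $d(\gamma)\neq0$ or $e(\gamma)\neq0$.
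\end{corollary}

\begin{proof}
Note that $d(u)=e(w)=0$. By (F1) and Lemma~\ref{lemma-prime}, we may apply Lemma~\ref{lemma-inner} either to $y=u$, with $A$ graded by $d$, or to $y=w$, with $A$ graded by $-e$.
\end{proof}


\section{The action of derivations on the neighbours of $u$}\label{section-neighbours}

It remains to consider the weights $\gamma$ with $d(\gamma)=e(\gamma)=0$.

\begin{lemma}\label{lemma-linear}
Let $D$ be a derivation of $A$ of weight $\gamma$, where $d(\gamma)=e(\gamma)=0$. Then $D(u)\in Ku$, and $D$ sends each neighbour of $u$ to a scalar multiple of a neighbour of $u$.
\end{lemma}

\begin{proof}
The value of $d$ is $0$ on $u$, is $1$ on the neighbours of $u$, and is at least $2$ on all other quantum Pl\"ucker coordinates. As $d(\gamma)=0$, it follows, using (F1), that $D(u)$ is a linear combination of powers $u^m$, and that $D(p_{ij})$ is a linear combination of products $u^mp_{rs}$, with $m\geq0$.

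Now $e(u)=\min(k,n-k)\geq2$. Also, $e(p_{ij})=e(u)+e(\epsilon_j)-e(\epsilon_i)$ is either $e(u)$ or $e(u)-1$, because $i<j$. As $e(\gamma)=0$, a term $u^m$ of $D(u)$ satisfies $me(u)=e(u)$, so that $m=1$. Similarly, a term $u^mp_{rs}$ of $D(p_{ij})$ satisfies $me(u)=e(p_{ij})-e(p_{rs})\leq1$, so that $m=0$. Finally, at most one $p_{rs}$ occurs in $D(p_{ij})$, since distinct neighbours have distinct contents.
\end{proof}

\begin{proposition}\label{proposition-nonzero-weight}
Let $D$ be a derivation of $A$ of weight $\gamma\neq0$, where $d(\gamma)=e(\gamma)=0$. Then $D=0$.
\end{proposition}

\begin{proof}
As $D(u)\in Ku$ and $\gamma\neq0$, we have $D(u)=0$. Suppose that $D\neq0$. By Lemmas~\ref{lemma-neighbours}(ii) and~\ref{lemma-linear}, we may rescale $D$ so that $D(p_{ij})=p_{rs}$ for some neighbours $p_{ij}$ and $p_{rs}$. Then $\gamma=\epsilon_i-\epsilon_r+\epsilon_s-\epsilon_j$, and $(r,s)\neq(i,j)$.

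If $r\neq i$ then $D$ kills each entry of $P$ outside row $i$: a nonzero image would have content with $i$th coordinate $2$, contrary to Lemma~\ref{lemma-linear}. If $s\neq j$ then $D$ kills each entry outside column $j$: a nonzero image would have content with $j$th coordinate $-1$. In particular, $D(p_{rs})=0$.

If $p_{ij}$ and $p_{rs}$ share a row or a column, then applying $D$ to $p_{ij}p_{rs}=q^{\pm1}p_{rs}p_{ij}$ gives $p_{rs}^2=q^{\pm1}p_{rs}^2$, which is false. Hence, they are opposite corners of a submatrix $\left(\begin{smallmatrix}a&b\\ b'&a'\end{smallmatrix}\right)$ of $P$, and $D$ kills the three corners other than $p_{ij}$.
\begin{itemize}
\item If $p_{ij}$ is $b$ or $b'$, then applying $D$ to \eqref{eq-diagonal} gives $0=(q-q^{-1})p_{rs}^2$.
\item If $p_{ij}=a$, then applying $D$ to $ab=qba$ gives $a'b=qba'=q^2a'b$.
\item If $p_{ij}=a'$, then applying $D$ to $ba'=qa'b$ gives $ba=qab=q^2ba$.
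\end{itemize}
Each conclusion is impossible, as $A$ is a domain and $q^2\neq1$.
\end{proof}

For $t_0,\dots,t_n\in K$, the derivation $\Delta:=t_0E+t_1D_1+\dots+t_nD_n$ satisfies
\begin{equation}\label{eq-values}
\Delta(u)=\tau u\quad\mbox{and}\quad\Delta(p_{ij})=(\tau+t_j-t_i)p_{ij},\quad\mbox{where }\tau:=t_0+t_1+\dots+t_k.
\end{equation}

\begin{proposition}\label{proposition-weight-zero}
A derivation $D$ of $A$ of weight zero is a linear combination of $E,D_1,\dots,D_{n-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma-linear}, there are scalars $\lambda$ and $\mu_{ij}$ with $D(u)=\lambda u$ and $D(p_{ij})=(\lambda+\mu_{ij})p_{ij}$. For $i<k$ and $j<n$, apply $D$ to the relation \eqref{eq-diagonal} for the submatrix of $P$ on rows $k,i$ and columns $j,n$. Both sides of that relation are nonzero, so their eigenvalues agree; that is,
\[
\mu_{kj}+\mu_{in}=\mu_{kn}+\mu_{ij}.
\]
This equation also holds, trivially, when $i=k$ or $j=n$. Set $t_i:=-\mu_{in}$ for $1\leq i\leq k$ and $t_j:=\mu_{kj}-\mu_{kn}$ for $k<j\leq n$, so that $\mu_{ij}=t_j-t_i$ and $t_n=0$. Set $t_0:=\lambda-(t_1+\dots+t_k)$. By \eqref{eq-values}, the derivations $D$ and $\Delta$ agree on $u$ and its neighbours. Hence, $D=\Delta$, by Lemma~\ref{lemma-neighbours}(ii).
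\end{proof}


\section{The main theorem}

The characteristic zero case of part (ii) below is the main theorem of \cite{ll-grass}.

\begin{theorem}\label{theorem-main}
Let $K$ be a field, let $q\in K$ be nonzero and not a root of unity, and let $2\leq k\leq n-2$.

{\rm (i)} Every derivation of $\oqgkn$ is the sum of an inner derivation and a linear combination of $E,D_1,\dots,D_{n-1}$, and no nontrivial such combination is inner.

{\rm (ii)} If $k\neq0$ in $K$, in particular if $K$ has characteristic zero, then the same statements hold for $D_1,\dots,D_n$.
\end{theorem}

\begin{proof}
(i) Write a derivation as a finite sum of derivations that have a weight. The summands of nonzero weight are inner, by Corollary~\ref{corollary-inner} and Proposition~\ref{proposition-nonzero-weight}. The summand of weight zero is a linear combination of $E,D_1,\dots,D_{n-1}$, by Proposition~\ref{proposition-weight-zero}.

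Suppose that $\Delta=t_0E+t_1D_1+\dots+t_nD_n$, with $t_n=0$, is equal to $\ad_z$. The degree zero part of $z$ is a scalar, so $\ad_z([I])$ has no component of degree one. As $\Delta([I])\in K[I]$, we must have $\Delta([I])=0$ for all $I$. Now \eqref{eq-values} shows that $\tau=0$ and that $t_i=t_j$ whenever $1\leq i\leq k<j\leq n$. Thus, $t_1=\dots=t_n=0$, and then $t_0=\tau=0$.

(ii) When $k\neq0$ in $K$, Equation~\eqref{eq-euler} allows us to exchange $E$ for $D_n$ in (i).
\end{proof}

The first Hochschild cohomology group ${\rm HH}^1$ of an algebra is its space of derivations modulo the inner ones, so the theorem can be restated as follows.

\begin{corollary}
Under the hypotheses of Theorem~\ref{theorem-main}, the $K$-vector space ${\rm HH}^1(\oqgkn)$ has dimension $n$. The cosets of $E,D_1,\dots,D_{n-1}$ are always a basis, and the cosets of $D_1,\dots,D_n$ are a basis whenever $k\neq0$ in $K$.
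\end{corollary}


\end{document}
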